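\documentclass[aps,prd,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Duality and product laws in the interior of distorted rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the region between the horizons of a rotating charged black hole with an arbitrary stationary and axisymmetric distortion. We show that the duality which relates the outer and inner horizons extends to every point of this region. The Ernst potentials at an interior point are obtained by factorizing a matrix of outer horizon data along a circle on the horizon sphere, and the dual point corresponds to the same circle with the opposite orientation. This gives an exact product law for the metric at dual points, whose boundary value is the known area product formula. It follows that the areas of any two dual spheres satisfy $\cA(x)\cA(-x)\geq(8\pi J)^2+(4\pi Q^2)^2$, and that the proper times of free fall from the outer to the inner horizon along the two semi-axes satisfy $\tau_+\tau_-\geq\pi^2\sqrt{Q^4+4J^2}$, however strong the distortion is. Both bounds are sharp. Equality in the second, or in the first away from the horizons, holds only for the throat of the extreme Kerr-Newman black hole. We also obtain a bound on the proper time at every latitude.
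\end{abstract}

\maketitle

\section{INTRODUCTION}

A black hole in nature is surrounded by matter and fields, and it differs from the Kerr-Newman solution. If the surroundings are stationary and axisymmetric, their effect can be treated exactly. One leaves out the region occupied by the sources and keeps a neighbourhood of the horizon together with the interior. This is a {\em local black hole} in the sense of Geroch and Hartle \cite{GH}. The distortion passes through the horizon and changes the interior. Since time-dependent perturbations make the inner horizon singular \cite{PI}, it is natural to ask how much a stationary distortion can do.

For static black holes, Frolov and Shoom \cite{FS} and Abdolrahimi, Frolov, and Shoom \cite{AFS} found a duality between the outer horizon and the singularity or the inner horizon. Shoom \cite{Shoom} considered a Kerr black hole in a static external field \cite{Tom,BDM}. He derived a duality transformation between its two horizons, and he observed numerically that a quadrupole or an octupole field cannot reduce the time of free fall between them below a positive minimum. The strongest general results we know of are due to Ansorg and Hennig \cite{AH1,AH2,AH3,AH4}. For an arbitrary stationary and axisymmetric distortion in Einstein-Maxwell theory they showed that the inner horizon is regular unless the angular momentum $J$ and the charge $Q$ both vanish. They expressed the Ernst potentials on the inner horizon and on the axis through those on the outer horizon, and they proved the area product formula
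\be\label{area}
\cA_+\cA_-=(4\pi N)^2\,,\qquad N\equiv\sqrt{Q^4+4J^2}\,.
\ee
These relations connect the boundaries of the interior region. They do not compare interior points, and they give no bound on the size of the interior.

The purpose of this paper is to extend the duality and the product formula to the whole interior, for all such distortions. We use coordinates $x,y\in[-1,1]$ in which the horizons are at $x=\pm1$ and the semi-axes are at $y=\pm1$. We call $(-x,-y)$ the point {\em dual} to $(x,y)$, and mark values at the dual point by a star. Let $\Sigma$ be the conformal factor of the metric on the space of Killing orbits, and let $\sqrt\Lambda\,dy\,d\phi$ be the area element of the spheres of constant $x$. Our main results are
\be\label{main}
\Lambda\Lambda^\star=N^4E\geq N^4\,,\qquad \Sigma\Sigma^\star\geq Q^4+4J^2y^2\,,
\ee
at every point between the horizons. Here $E(x,y)$ is a determinant constructed from the outer horizon data. It equals one on the horizons, where the first relation becomes \eq{area}. Sharp inequalities for areas and for proper times follow.

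Our method has the following background. Solutions of the Ernst equations can be generated by matrix factorization \cite{Ward,BM,Wood,ACCR}, which rests on the linear problem of \cite{BZ}. The conformal factor is known to be a tau function \cite{KN}, and tau functions are related to Widom's constant of block Toeplitz determinants \cite{W1,W2,CGL}. What we add is a positive matrix loop which is regular throughout the black hole interior, the observation that its two opposite factorizations describe dual points, and the resulting relations \eq{main}.

The paper is organized as follows. In Sec.~II we present the metric and the field equations. In Sec.~III we reconstruct the interior from the outer horizon and derive the duality transformation. In Sec.~IV we prove \eq{main}. In Sec.~V we apply these relations to the geometry of the horizons and of the spheres between them, and in Sec.~VI to free fall. Section~VII contains our conclusions. We use geometrized Gaussian units and the signature $(-,+,+,+)$.

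\section{Metric of a distorted black hole}

Between the horizons, the metric of a non-degenerate stationary and axisymmetric electrovacuum black hole can be written as \cite{AH3}
\be\label{metric}
ds^2=\Sigma\,(-d\psi^2+d\theta^2)+X(d\phi-\omega dt)^2+\frac{m^2W^2}{X}dt^2\,,
\ee
where $x=\cos\psi$, $y=\cos\theta$, $W=\sin\psi\sin\theta$, $m>0$ is a constant, and $\Sigma$, $X$, $\omega$ depend on $x$ and $y$. For the Kerr-Newman black hole of mass $M$ one has $\Sigma=r^2+(J/M)^2y^2$ with $r=M+mx$. We define
\be\label{Lambda}
\Lambda=\frac{\Sigma X}{1-y^2}\,.
\ee

We use the Ernst potentials \cite{Ernst} of the Killing vector $\partial_\phi$. These are the complex electromagnetic potential $\Phi$ and ${\cal Z}=X+|\Phi|^2+iY$. The one-form $dY-2\im(\bar\Phi\,d\Phi)$ is the twist of $\partial_\phi$. Up to a sign, its $y$-component is $X^2\omega_{,x}/[m(1-y^2)]$.

By a {\em distorted black hole} we mean a solution with the following standard properties.
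\begin{enumerate}
\item The functions $\Sigma$, $X/(1-y^2)$, $\omega$, $\Phi$, and $Y$ are analytic on the closed square $|x|,|y|\leq1$, and the first two are positive.
\item On each semi-axis, $\Phi$ and $Y$ are constant and $\Sigma=X/(1-y^2)$. The last condition excludes conical singularities.
\item On each horizon, $\omega$ and $\Lambda$ are constant. Thus $\Lambda=(\cA_\pm/4\pi)^2$ at $x=\pm1$, where $\cA_\pm$ are the horizon areas.
\end{enumerate}
We assume that $J$ and $Q$ do not both vanish. According to \cite{AH3}, regularity on the whole square then follows from analyticity near the outer horizon. This is the only result of \cite{AH1,AH2,AH3,AH4} that we use. No condition is imposed on the strength or the multipole structure of the distortion.

Let the labels $N$ and $S$ denote the values on the semi-axes $y=1$ and $y=-1$. In the gauge $\Phi_S=-\Phi_N$, the charge and the angular momentum, which includes the electromagnetic contribution, are (see, e.g., \cite{GJR})
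\be\label{JQ}
Q^2=|\Phi_N|^2\,,\qquad 8J=Y_N-Y_S\,.
\ee

It is convenient to combine the potentials into a matrix \cite{Mazur}. Let
\be\label{M}
\eta=\begin{pmatrix}0&0&-1\\0&1&0\\-1&0&0\end{pmatrix},\qquad
v=\begin{pmatrix}{\cal Z}\\ \sqrt2\,\Phi\\1\end{pmatrix},\qquad
\cM=\eta+\frac{\eta vv^\dagger\eta}{X}\,,
\ee
and write $\langle v,w\rangle=v^\dagger\eta w$. Then $\langle v,v\rangle=-2X$, and $-\im\langle v,dv\rangle$ is the twist. The matrix $\cM$ is Hermitian and positive definite, with $\det\cM=1$ and $\cM^{-1}=\eta\cM\eta$. The null vector $c=(1,0,0)^T$ satisfies $\langle v,c\rangle=-1$, so that
\be\label{Xc}
X^{-1}=c^\dagger\cM c\,.
\ee

Let $K_i=\cM^{-1}\cM_{,i}$. On the quotient by $\partial_\phi$, with the metric $X\Sigma(-d\psi^2+d\theta^2)+m^2W^2dt^2$, the Einstein-Maxwell equations read $\nabla^iK_i=0$ and $R_{ij}=\frac14\tr(K_iK_j)$. Away from the diagonals $|x|=|y|$ we can use the null coordinates
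\be
a=\cos(\theta-\psi)=xy+W\,,\qquad b=\cos(\theta+\psi)=xy-W\,.
\ee
The first equation becomes
\be\label{chiral}
(WK_b)_{,a}+(WK_a)_{,b}=0\,.
\ee
The $aa$-component of the second is $\partial_a\ln(X\Sigma/|x^2-y^2|)=\frac12W\tr K_a^2$, or equivalently
\be\label{Ray}
2W\partial_a\ln\Lambda=W^2\tr K_a^2-2k^2\,,\qquad k=\frac{\sin\psi}{\sin(\theta-\psi)}\,.
\ee
Note that $a$, $b$, and $W$ take the same values at dual points, while $k^\star=-k$.

\section{The horizon matrix and the duality transformation}

In this section we encode the outer horizon data in a matrix function on the unit sphere. We then express the interior solution through this function and derive the duality transformation.

\subsection{The horizon matrix}

The values $v_N$ and $v_S$ of $v$ on the semi-axes are null vectors. By \eq{JQ}, $\langle v_N,v_S\rangle=-4(Q^2-2iJ)$. From now on we use the basis
\be\label{basis}
e_1=\frac{v_N}{2\sqrt N}\,,\qquad e_2\,,\qquad e_3=\frac{Q^2+2iJ}{N}\,\frac{v_S}{2\sqrt N}\,,
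\ee
where $e_2$ is a unit vector orthogonal to $e_1$ and $e_3$ with respect to $\langle\,,\rangle$. In this basis the Hermitian form is again $\eta$. Thus the expression for $\cM$ in terms of $v$, and Eqs.~\eq{Xc}, \eq{chiral}, and \eq{Ray}, keep their form. The new components of $c$ are $c_1=-\langle e_3,c\rangle$, $c_3=-\langle e_1,c\rangle$, and $c_2$. Since $c$ is null, they satisfy
\be\label{c}
|c_1|^2=|c_3|^2=\frac1{4N}\,,\qquad \bar c_1c_3=\frac{Q^2+2iJ}{4N^2}\,,\qquad |c_2|^2=\frac{Q^2}{2N^2}\,.
\ee

Consider $\cM_+(y)=\cM(1,y)$. In terms of the new components of $v$ we have $2X=2\re(\bar v_1v_3)-|v_2|^2$, and
\begin{gather*}
X\cM_{11}=|v_3|^2\,,\qquad X\cM_{22}=X+|v_2|^2\,,\qquad X\cM_{33}=|v_1|^2\,,\\
X\cM_{12}=-v_3\bar v_2\,,\qquad X\cM_{23}=-v_2\bar v_1\,,\qquad X\cM_{13}=\tfrac12|v_2|^2+i\im(\bar v_1v_3)\,.
\end{gather*}
By the choice of the basis, $v_3$ vanishes at $y=1$, $v_1$ vanishes at $y=-1$, and $v_2$ vanishes at both poles. At a pole, the $y$-derivative of $\im(\bar v_1v_3)$ equals $\mp\im\langle v,v_{,y}\rangle$. This is zero, because the $y$-component of the twist is $O(1-y^2)$. Hence $\im(\bar v_1v_3)$ has double zeros at the poles. It follows that
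\be\label{Mplus}
\cM_+(y)=\begin{pmatrix}
\frac{1-y}{1+y}h_{11}&(1-y)h_{12}&(1-y^2)h_{13}\\
(1-y)\bar h_{12}&h_{22}&(1+y)h_{23}\\
(1-y^2)\bar h_{13}&(1+y)\bar h_{23}&\frac{1+y}{1-y}h_{33}
\end{pmatrix},
\ee
where the functions $h_{ij}(y)$ are analytic on the closed interval $[-1,1]$.

We describe the unit sphere by a complex number $\varpi$ and a real number $\zeta$ with $|\varpi|^2+\zeta^2=1$. The {\em horizon matrix} is
\be\label{H}
H(\varpi,\zeta)=\begin{pmatrix}
h_{11}&\varpi h_{12}&\varpi^2h_{13}\\
\bar\varpi\bar h_{12}&h_{22}&\varpi h_{23}\\
\bar\varpi^2\bar h_{13}&\bar\varpi\bar h_{23}&h_{33}
\end{pmatrix},\qquad h_{ij}=h_{ij}(\zeta)\,.
\ee
It is analytic on the whole sphere and diagonal at the poles. Let
\be
\sigma=\diag(1,0,-1)\,,\qquad D=\diag\left(\tan\tfrac\theta2,\,1,\,\cot\tfrac\theta2\right).
\ee
Then
\be\label{HM}
\cM_+(y)=DH(\sin\theta,y)D\,,\qquad H(e^{i\varphi}\varpi,\zeta)=e^{i\varphi\sigma}H(\varpi,\zeta)e^{-i\varphi\sigma}\,.
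\ee
Thus $H$ is positive definite with $\det H=1$. At the poles this follows by continuity. Since $\eta D\eta=D^{-1}$ and $\eta\sigma\eta=-\sigma$, we also have
\be\label{Hinv}
H(\varpi,\zeta)^{-1}=\eta H(\bar\varpi,\zeta)\eta\,.
\ee

\subsection{The geometric mean of a matrix loop}

Let $P(\lambda)$ be a matrix function which is analytic near the unit circle $\lambda=e^{i\chi}$, and which is positive definite with $\det P=1$ on it. We denote the average over the circle by $[\,\cdot\,]_0$, and we write $f^\sharp(\lambda)=f(1/\bar\lambda)^\dagger$. By the classical factorization theorem \cite{WM,CG}, there is a unique representation
\be\label{fact}
P=\Psi^\sharp G\,\Psi\,,\qquad \Psi(0)=1\,,
\ee
where $\Psi$ is holomorphic and invertible on the closed unit disc and $G$ is a constant positive matrix. We call $G=G[P]$ the {\em geometric mean} of $P$. Taking determinants and applying Liouville's theorem gives $\det G=1$. For a constant invertible matrix $C$ we have $G[C^\dagger PC]=C^\dagger G[P]C$. Expanding $\Psi f$ in a Fourier series shows that
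\be\label{min}
w^\dagger G[P]w=\min_{f(0)=w}\,[f^\dagger Pf]_0\,,
\ee
where $f$ runs over vector functions holomorphic on the closed disc.

If $P$ depends analytically on parameters, then so do $G$ and $\Psi$. Indeed, $f=\Psi^{-1}G^{-1}$ solves the linear equation $T(P)f=1$. Here the Toeplitz operator $T(P)$, which is multiplication by $P$ followed by projection onto non-negative powers of $\lambda$, is invertible and analytic in the parameters.

\subsection{The interior solution}

To a point $(\psi,\theta)$ of the interior we assign the curve
\be\label{circle}
\zeta(\lambda)=xy+\frac W2\left(\lambda+\frac1\lambda\right),\qquad
\varpi(\lambda)=x\sin\theta+\frac{\sin\psi}{2}\left[\frac{1-y}{\lambda}-(1+y)\lambda\right].
\ee
For $|\lambda|=1$ this is the circle on the unit sphere with angular radius $\psi$ and centre $(\sin\theta,\cos\theta)$. We write $H(\lambda)=H(\varpi(\lambda),\zeta(\lambda))$ and $P(\lambda)=DH(\lambda)D$. We shall show that
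\be\label{sol}
\cM(x,y)=G[P]=D\,G[H(\lambda)]\,D\,.
\ee

Let $p=\tan\frac\psi2\cot\frac\theta2$ and $q=\tan\frac\psi2\tan\frac\theta2$. Multiplying out, one verifies that
\begin{align*}
1-\zeta&=\tfrac12(1+x)(1-y)(1-p\lambda)(1-p/\lambda)\,,\\
1+\zeta&=\tfrac12(1+x)(1+y)(1+q\lambda)(1+q/\lambda)\,,\\
\varpi&=\tfrac12(1+x)\sin\theta\,(1-p\lambda)(1+q/\lambda)\,.
\end{align*}
Comparing \eq{Mplus} and \eq{H} entry by entry, we find
\be\label{PB}
P=B^\sharp\,\cM_+(\zeta(\lambda))\,B\,,\qquad B=\diag(\mu,1,\mu^{-1})\,,\qquad \mu=\frac{1+q\lambda}{1-p\lambda}\,.
\ee
We use this form in the open square away from the diagonals, where $p\neq1$ and $q\neq1$. The derivatives with respect to $a$ and $b$ at fixed $\zeta$ are the commuting operators
\be
\cD_a=\partial_a+\frac{1+\lambda}{2W(1-\lambda)}\lambda\partial_\lambda\,,\qquad
\cD_b=\partial_b-\frac{1-\lambda}{2W(1+\lambda)}\lambda\partial_\lambda\,.
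\ee
They are real on the unit circle. Since $\zeta(p)=1$ is constant, $p_{,a}=p(1+p)/[2W(1-p)]$, and hence
\[
\cD_a\ln(1-p\lambda)=-\frac{p\lambda}{W(1-p)(1-\lambda)}\,.
\]
The same holds with $p$ replaced by $-q$. Using $p/(1-p)+q/(1+q)=k$ we obtain $\cD_a\ln\mu=k\lambda/[W(1-\lambda)]$, and therefore
\be\label{transport}
\cD_aP=\frac{k}{W(1-\lambda)}\,(\lambda P\sigma-\sigma P)\,.
\ee

Now factorize $P$ as in \eq{fact}, let $\Gamma=\lambda\Psi^{-1}\Psi_{,\lambda}$, and define
\be\label{L}
L_a=\cD_a(\Psi B^{-1})\,(\Psi B^{-1})^{-1}
=\Psi_{,a}\Psi^{-1}+\frac{\Psi\,[(1+\lambda)\Gamma-2k\lambda\sigma]\,\Psi^{-1}}{2W(1-\lambda)}\,.
\ee
This function is holomorphic on the closed disc, apart from a simple pole at $\lambda=1$, and it vanishes at $\lambda=0$. The matrix $(\Psi B^{-1})^\sharp G\,(\Psi B^{-1})=\cM_+(\zeta)$ is annihilated by $\cD_a$, so that
\[
L_a=-G^{-1}G_{,a}-G^{-1}L_a^\sharp G\,.
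\]
The right-hand side continues $L_a$ to the exterior of the disc, with the value $-G^{-1}G_{,a}$ at infinity. Liouville's theorem gives the first of the relations
\be\label{Lax}
L_a=\frac{\lambda}{1-\lambda}G^{-1}G_{,a}\,,\qquad L_b=-\frac{\lambda}{1+\lambda}G^{-1}G_{,b}\,.
\ee
The second follows by the substitution $\psi\to-\psi$, $\lambda\to-\lambda$, which preserves $P$ and exchanges $a$ and $b$. Since $\cD_a$ and $\cD_b$ commute, $\cD_aL_b-\cD_bL_a=[L_a,L_b]$. The term of first order in $\lambda$ of this identity is Eq.~\eq{chiral} for $G$.

The matrix $G$ is analytic for $0\leq\psi\leq\pi$, $0<\theta<\pi$, including the diagonals, because $P$ is. At $\psi=0$ the circle shrinks to its centre, and $G=\cM_+(y)$. In the coordinates $(\psi,\theta)$, Eq.~\eq{chiral} reads
\[
K_{\psi,\psi}+\cot\psi\,K_\psi=K_{\theta,\theta}+\cot\theta\,K_\theta\,.
\]
For a solution $\sum_n\cM_n(\theta)\psi^n$, the term of order $\psi^{n-2}$ consists of $n^2\cM_0^{-1}\cM_n$ and of lower coefficients. Thus an analytic solution is determined by its value at $\psi=0$. This proves \eq{sol}. Comparing the poles of \eq{L} and \eq{Lax} at $\lambda=1$, we also obtain
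\be\label{res}
WK_a=\left.\Psi(\Gamma-k\sigma)\Psi^{-1}\right|_{\lambda=1}\,.
\ee

\subsection{Duality transformation}

A circle of radius $\psi$ about a point is also a circle of radius $\pi-\psi$ about the antipodal point, with the opposite orientation. Indeed, \eq{circle} gives $\zeta^\star(\lambda)=\zeta(1/\lambda)$ and $\varpi^\star(\lambda)=-\varpi(1/\lambda)$, where the sign is a rotation by $\pi$ about the axis. Using \eq{HM}, \eq{Hinv}, and $D^\star=D^{-1}$, we arrive at the {\em duality transformation}
\be\label{dual}
P^\star(\lambda)=C\,P(1/\lambda)\,C=C\eta\,P(\lambda)^{-1}\eta C\,,\qquad
C=\diag\left(-\frac{1+y}{1-y},\,1,\,-\frac{1-y}{1+y}\right).
\ee
Thus one loop describes both points. Along with \eq{fact} there is the opposite factorization $P=\tilde\Psi^\sharp\tilde G\tilde\Psi$, where $\tilde\Psi$ is holomorphic and invertible for $|\lambda|\geq1$ and $\tilde\Psi(\infty)=1$. Then
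\be\label{dual2}
\cM=G\,,\qquad \cM^\star=C\tilde GC\,,\qquad \Psi^\star(\lambda)=C^{-1}\tilde\Psi(1/\lambda)\,C\,.
\ee
The duality is the exchange of the two factorizations.

Let us recover the known boundary relations, which we shall need below. On the outer horizon the loop is constant, so $\tilde G=G$ and
\be\label{hor}
\cM(-1,-y)=C\,\cM(1,y)\,C\,.
\ee
This is the relation of \cite{AH2,AH3}, written for the potentials of $\partial_\phi$. To reach the axis, we write \eq{Xc} and \eq{sol} as
\be\label{Xw}
\frac{1-y^2}{X}=w^\dagger G[H(\lambda)]\,w\,,\qquad w=\big((1-y)c_1,\ \sin\theta\,c_2,\ (1+y)c_3\big)^T.
\ee
At $y=1$ this gives $N/\Sigma=G[H]_{33}$. There $H(\lambda)=(-\lambda)^\sigma\hat H(-\lambda)^{-\sigma}$, with the constant matrix $\hat H=H(\sin\psi,x)$. In \eq{min} with $f(0)=e_3$, the coefficient of $\lambda$ in $(-\lambda)^{-\sigma}f=(-f_1/\lambda,f_2,-\lambda f_3)^T$ has third component $-1$ and two free components. All its other Fourier coefficients can be set to zero. The minimum is therefore $1/(\hat H^{-1})_{33}$, which equals $1/h_{11}(x)$ by \eq{Hinv}. At $y=-1$ we have $\zeta=-x$ and $\varpi=\sin\psi/\lambda$, and the same argument applies with the indices $1$ and $3$ exchanged. Hence
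\be\label{axis}
\Sigma(x,1)=Nh_{11}(x)\,,\qquad \Sigma(x,-1)=Nh_{33}(-x)\,.
\ee
At the poles of the horizons $\Sigma=\cA_\pm/4\pi$, so that
\be\label{poles}
\frac{\cA_+}{4\pi N}=h_{11}(1)=h_{33}(-1)\,,\qquad \frac{\cA_-}{4\pi N}=h_{33}(1)\,.
\ee
Since $H$ is diagonal at $\zeta=1$, Eq.~\eq{Hinv} gives $h_{11}(1)h_{33}(1)=1$. This reproduces the area formula \eq{area}.

\section{Product laws}

We now prove the relations \eq{main} and determine when equality holds in the first of them.

\subsection{The Widom constant}

Let $P=\sum_jP_j\lambda^j$ be a loop as in Sec.~III\,B, and let $\Delta_n=\det(P_{j-l})_{j,l=1}^n$ be its block Toeplitz determinants. We use two theorems of Widom \cite{W1,W2}, in the form given in Sec.~1 and Theorem~2.3 of \cite{CGL}. First, for $\det P=1$ the limit
\be
E[P]=\lim_{n\to\infty}\Delta_n=\det\big(T(P^{-1})T(P)\big)
\ee
exists. This Fredholm determinant is analytic in the parameters of $P$. Second, for a smooth family of loops,
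\be\label{Widom}
\delta\ln E=\big[\tr\big((\Gamma-\tilde\Gamma)P^{-1}\delta P\big)\big]_0\,,\qquad
\tilde\Gamma=\lambda\tilde\Psi^{-1}\tilde\Psi_{,\lambda}\,.
\ee

Positivity of $P$ has the following consequences. The ratio $\Delta_{n+1}/\Delta_n$ is the determinant of a Schur complement. This complement is the Hermitian form obtained by restricting the minimum \eq{min} to polynomials of degree at most $n$. It is therefore not smaller than $G$, and $\Delta_{n+1}/\Delta_n\geq\det G=1$. Also $P_0=\sum_n\Psi_n^\dagger G\Psi_n\geq G$, where $\Psi_n$ are the Taylor coefficients of $\Psi$. Hence
\be\label{E1}
E\geq\Delta_1=\det P_0\geq1\,.
\ee
If $E=1$, then $P_0=G$, so that $\Psi=1$ and $P$ is constant.

Further, the eigenvalues of $P_0^{-1}G$ lie in $(0,1]$ and their product is $1/\det P_0$. Each of them is thus at least $1/E$, which means that $P_0\leq E\,G[P]$. For a holomorphic $f$ with $f(0)=w'$, the Cauchy-Schwarz inequality gives
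\[
|w^\dagger w'|^2=\big|[w^\dagger f]_0\big|^2\leq(w^\dagger P_0w)\,[f^\dagger P^{-1}f]_0\,.
\]
Minimizing over $f$, we obtain for all vectors $w$ and $w'$
\be\label{CS}
E\,\big(w^\dagger G[P]\,w\big)\big(w'^\dagger G[P^{-1}]\,w'\big)\geq|w^\dagger w'|^2\,.
\ee

For the black hole we define $E(x,y)=E[H(\lambda)]$. It is analytic on the closed square in $\psi$ and $\theta$, and it equals $E[P]$ because $\det D=1$.

\subsection{The product law for the area element}

We apply \eq{Widom} to the derivative $\partial_a$, away from the diagonals. On the unit circle we have
\[
\frac{1+\lambda}{1-\lambda}=i\cot\frac\chi2\,,\qquad \frac{2\lambda}{1+\lambda}=1+i\tan\frac\chi2\,,\qquad
\lambda P_{,\lambda}=P\Gamma-\Gamma^\dagger P=P\tilde\Gamma-\tilde\Gamma^\dagger P\,.
\]
Therefore Eq.~\eq{transport} can be written in two ways,
\be
P_{,a}=-\frac{i\cot\frac\chi2}{2W}\,(Pg-g^\dagger P)=-\frac{i\cot\frac\chi2}{2W}\,(P\tilde g-\tilde g^\dagger P)\,,
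\ee
where
\[
g=\Gamma-\frac{2k\lambda}{1+\lambda}\sigma\,,\qquad \tilde g=\tilde\Gamma-\frac{2k\lambda}{1+\lambda}\sigma\,.
\]
Since $\tr(gP^{-1}g^\dagger P)$ is real, we have $2W\re\tr(gP^{-1}P_{,a})=\cot\frac\chi2\,\im\tr g^2$, and likewise for $\tilde g$. Now $\Gamma-\tilde\Gamma=g-\tilde g$, and $\ln E$ is real. Thus \eq{Widom} becomes
\begin{align}
2W\partial_a\ln E&=\big[\cot\tfrac\chi2\,\im\tr(g^2-\tilde g^2)\big]_0\nonumber\\
&=\big[\cot\tfrac\chi2\,\im(S-\tilde S)\big]_0-2k\big[\re\tr\sigma(\Gamma-\tilde\Gamma)\big]_0\,,\label{dE}
\end{align}
where
\[
S=\tr(\Gamma^2-2k\sigma\Gamma)\,,\qquad \tilde S=\tr(\tilde\Gamma^2-2k\sigma\tilde\Gamma)\,.
\]
The functions $\Gamma$ and $S$ contain only positive powers of $\lambda$, and $\tilde\Gamma$ and $\tilde S$ only negative powers. In particular, the last term in \eq{dE} vanishes. For $n\geq1$ one has $[\cot\frac\chi2\sin n\chi]_0=1$, and $[\cot\frac\chi2\cos n\chi]_0=0$ as a principal value. Hence
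\be
2W\partial_a\ln E=\re\big(S(1)+\tilde S(1)\big)\,.
\ee
By \eq{res}, \eq{Ray}, and $\tr\sigma^2=2$,
\[
S(1)=W^2\tr K_a^2-2k^2=2W\partial_a\ln\Lambda\,.
\]
By \eq{dual2}, $\Gamma^\star(1)=-C^{-1}\tilde\Gamma(1)C$. Since $k^\star=-k$ and $C$ commutes with $\sigma$, it follows that $\tilde S(1)=S^\star(1)=2W\partial_a\ln\Lambda^\star$. Thus
\be
\partial_a\ln E=\partial_a\ln(\Lambda\Lambda^\star)\,.
\ee

In the triangle $x>|y|$, every line $b=const$ starts on the outer horizon. There $E=1$ and, by \eq{area}, $\Lambda\Lambda^\star=N^4$. Hence $\Lambda\Lambda^\star=N^4E$ in this triangle, and by analyticity in the whole square. With \eq{E1} we obtain the {\em product law}
\be\label{law}
\Lambda(x,y)\,\Lambda(-x,-y)=(Q^4+4J^2)^2\,E(x,y)\geq(Q^4+4J^2)^2\,.
\ee

Suppose that equality holds at a single point with $|x|<1$ and $|y|<1$. Then $H$ is constant on the corresponding circle, along which $\zeta$ covers an interval. The analytic functions $h_{ii}(\zeta)$ are therefore constant on $[-1,1]$. Evaluating at a pole shows that $h_{11}h_{22}h_{33}=1=\det H$. This is the case of equality in Hadamard's determinant inequality, so $H$ is diagonal everywhere. Now \eq{Hinv} gives $h_{22}=1$ and $h_{11}h_{33}=1$, while \eq{poles} gives $h_{11}=h_{33}$. Thus $H\equiv1$.

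The solution with $H\equiv1$ has $\cM=D^2$ and
\be\label{throat}
\Lambda=N^2\,,\qquad \Sigma=\tfrac12\big[N(1+y^2)+Q^2(1-y^2)\big]\,.
\ee
This is the near-horizon geometry of the extreme Kerr-Newman black hole \cite{BH}, in coordinates in which its $AdS_2$ factor has two non-degenerate horizons. We call it the {\em throat}. It saturates \eq{law} everywhere. For every other distorted black hole the inequality is strict throughout the open square.

\subsection{The inequality for the conformal factor}

According to \eq{Xc}, \eq{sol}, and the second form of \eq{dual},
\[
\frac1X=c^\dagger G[P]\,c\,,\qquad \frac1{X^\star}=(\eta Cc)^\dagger\,G[P^{-1}]\,(\eta Cc)\,.
\]
The inequality \eq{CS} then gives $E/(XX^\star)\geq|\langle c,Cc\rangle|^2$. From \eq{c} we find
\be
\langle c,Cc\rangle=|c_2|^2+\frac{1-y}{1+y}\,\bar c_1c_3+\frac{1+y}{1-y}\,c_1\bar c_3=\frac{Q^2-2iJy}{N^2(1-y^2)}\,.
\ee
On the other hand, \eq{Lambda} and \eq{law} give $\Sigma\Sigma^\star=N^4(1-y^2)^2E/(XX^\star)$. The determinant $E$ cancels, and we obtain
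\be\label{ineq}
\Sigma(x,y)\,\Sigma(-x,-y)\geq Q^4+4J^2y^2\,.
\ee
By continuity this holds on the axis as well.

For the throat, \eq{ineq} is an equality on the axis, and if $J=0$ it is an equality everywhere. As a check, the Kerr-Newman solution gives
\[
\Sigma\Sigma^\star=\big[Q^2+(J/M)^2(1-y^2)+m^2(1-x^2)\big]^2+4J^2y^2\,.
\]

\section{Geometry of the horizons and of the interior spheres}

\subsection{Areas of dual spheres}

The sphere of constant $t$ and $x$ has the area $\cA(x)=2\pi\int_{-1}^1\sqrt\Lambda\,dy$. These spheres are defined invariantly, because $W$ is, up to a constant factor, the area element of the Killing orbits. Using the Cauchy-Schwarz inequality and \eq{law}, we find
\be\label{spheres}
\cA(x)\,\cA(-x)\geq\left(2\pi N\int_{-1}^1E^{1/4}dy\right)^2\geq(8\pi J)^2+(4\pi Q^2)^2\,.
\ee
Thus the area product \eq{area} of the horizons is the {\em minimum} of the area product over all pairs of dual spheres. For $|x|<1$ equality holds only for the throat.

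In particular, the middle sphere satisfies $\cA(0)\geq4\pi N$. An inequality of this form is known for subextremal horizons and for stable marginally trapped surfaces \cite{HCA,GJR}. Here it holds for a sphere in the interior, with no stability assumption.

\subsection{Shapes of the horizons}

Following \cite{Shoom}, we write the metrics of the horizon surfaces as $R_\pm^2(dy^2/F_\pm+F_\pm d\phi^2)$, where $R_\pm^2=\cA_\pm/4\pi$. Then $\Sigma(\pm1,y)=R_\pm^2(1-y^2)/F_\pm$, and \eq{ineq} restricts the two shapes,
\be\label{shape}
F_+(y)F_-(-y)\leq\frac{(Q^4+4J^2)(1-y^2)^2}{Q^4+4J^2y^2}\,.
\ee

For $Q=0$ we have $c_2=0$. Evaluating \eq{Xw} at the points $(1,y)$ and $(-1,-y)$, we see that the terms with $h_{13}$ are equal. Subtracting and using \eq{axis}, we obtain a linear relation which involves the metric alone,
\be\label{linear}
\frac{1-y^2}{R_-^2F_-(-y)}-\frac{1-y^2}{R_+^2F_+(y)}=\frac{y}{4J^2}\big[\Sigma(y,1)-\Sigma(-y,-1)\big]\,.
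\ee

Let us apply this to the Kerr black hole in a static field. This solution is specified by $R_+$, by a parameter $\alpha\in(0,1)$ with $2J=\alpha R_+^2$, and by an arbitrary polynomial $u$ with $u(\pm1)=0$. It has \cite{Shoom}
\be\label{BDM}
\frac{1-y^2}{F_+(y)}=\frac{e^{2u(y)}+\alpha^2y^2e^{-2u(y)}}{1+\alpha^2}\,,\qquad
\Sigma(x,\pm1)=R_+^2\,\frac{s(x)^2e^{-2u(\pm x)}+4\alpha^2e^{2u(\pm x)}}{4(1+\alpha^2)}\,,
\ee
where $s(x)=1+x+\alpha^2(1-x)$. Substituting into \eq{linear} and using $R_-=\alpha R_+$, we find that $F_-(-y)$ equals $F_+(y)$ with $\alpha$ replaced by $\alpha^{-1}$. This is the duality transformation of \cite{Shoom}. In this family \eq{shape} is an equality wherever $e^{4u(y)}=y^2$. Hence in vacuum the bound \eq{shape} cannot be improved at any $0<|y|<1$.

\section{Free fall between the horizons}

Let $\tau_\pm$ be the maximal proper time of free fall from the outer to the inner horizon along the semi-axis $y=\pm1$. It is attained on the geodesic $t=const$. By \eq{axis},
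\be\label{tau}
\tau_+=\sqrt N\int_0^\pi\sqrt{h_{11}(\cos\psi)}\,d\psi\,,\qquad
\tau_-=\sqrt N\int_0^\pi\sqrt{h_{33}(\cos\psi)}\,d\psi\,.
\ee
Thus, for an arbitrary distortion, the two times are explicit integrals over the outer horizon.

Let $\hat H=H(\sqrt{1-\zeta^2},\zeta)$. Equation \eq{Hinv} gives $h_{11}h_{33}=\hat H_{11}(\hat H^{-1})_{11}\geq1$, which is \eq{ineq} on the axis. Applying the Cauchy-Schwarz inequality to \eq{tau}, we obtain
\be\label{times}
\tau_+\tau_-\geq\pi^2\sqrt{Q^4+4J^2}=\frac\pi4\sqrt{\cA_+\cA_-}\,.
\ee

Equality requires that $h_{11}h_{33}=1$ and that $h_{11}/h_{33}$ be constant. The first condition means that $e_1$ is an eigenvector of $\hat H$. By \eq{Hinv} so is $e_3$, and $H$ is diagonal. The second condition and \eq{poles} then give $H\equiv1$. Thus equality holds for the throat and for no other solution. The constant in \eq{times} cannot be improved even for isolated black holes, since for the Kerr-Newman solution $\tau_\pm\to\pi\sqrt N$ as $m\to0$.

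In particular, at least one of the two falls lasts $\pi(Q^4+4J^2)^{1/4}$ or longer. If the distortion is symmetric about the equator, both do.

The inequality \eq{ineq} also gives a bound away from the axis. Let $\tau(\theta)=\int_0^\pi\sqrt\Sigma\,d\psi$ be the proper time between the horizons along the world line of constant $t$, $\theta$, and $\phi$. The same Cauchy-Schwarz argument yields
\be\label{lat}
\tau(\theta)\,\tau(\pi-\theta)\geq\pi^2\sqrt{Q^4+4J^2\cos^2\theta}\,.
\ee

Finally, for the static distortions \eq{BDM} the closest approach of the horizons, which was computed numerically in \cite{Shoom} for single multipoles, can be found exactly over all multipoles. The numerator of $\Sigma$ in \eq{BDM} is at least $4\alpha s(x)$, with equality at $e^{2u(\pm x)}=s(x)/2\alpha$. This function $u$ does not vanish at the endpoints. It is, however, a bounded pointwise limit on $(-1,1)$ of polynomials which do. Therefore
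\be
\inf_u\tau_\pm=2R_+\sqrt{\frac{2\alpha}{1+\alpha^2}}\int_0^{\pi/2}\sqrt{1-(1-\alpha^2)\sin^2\vartheta}\;d\vartheta\,,
\ee
and the infimum is not attained.

\section{Conclusion}

We have shown that the duality between the horizons of a distorted rotating black hole is the boundary value of a duality of the whole interior. For every stationary and axisymmetric electrovacuum distortion, the solution at an interior point is the geometric mean \eq{sol} of the horizon matrix over a circle, and the dual point is obtained by reversing the circle. On the horizons and on the axis this reproduces the relations of Shoom and of Ansorg and Hennig.

Between the horizons the duality gives the product law \eq{law} and the inequality \eq{ineq}, which to our knowledge are new. They show that $J$ and $Q$ set a lower limit on the size of the interior, which no distortion can overcome. The product of the areas of dual spheres is never smaller than its value on the horizons, and the product of the two axial free fall times is never smaller than $\pi^2\sqrt{Q^4+4J^2}$. Both bounds are sharp, and the throat of the extreme Kerr-Newman black hole is the only solution which attains them in the interior.

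We assumed that the solution is analytic and that the cosmological constant is zero. The bounds \eq{ineq} and \eq{lat} are optimal on the axis, and at all latitudes if $J=0$. We do not claim that they are optimal at other interior points when $J\neq0$. It would be interesting to find the best bound there.

\end{document}
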